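\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\title{Silting complexes and faithfully flat descent: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{{\bf R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Susp}{Susp}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\ev}{ev}
\newcommand\lotimes{\otimes^{\mathbf L}}
\newcommand{\Der}[1]{\mathbf{D}({#1})}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Y}{\mathcal{Y}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setting}{Setting}

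\begin{document}

\begin{abstract}
We give a short proof of the theorem of Breaz, Hrbek and Modoi on the descent and the Zariski locality of bounded silting complexes. The proof rests on an elementary observation about null-homotopies. It also shows that bounded silting complexes and $n$-tilting modules descend along every faithfully flat morphism of commutative rings, and that Zariski locality holds without boundedness.
\end{abstract}

\maketitle

\section{Introduction}

Silting objects extend tilting modules to derived categories, and they are defined by means of the t-structures they induce, \cite{AMV}, \cite{PV}, \cite{Wei}. Over commutative rings one would like to test the silting property on an affine cover, or after a faithfully flat extension $R\to S$. The model is the descent of projectivity, due to Raynaud and Gruson \cite{RG}. Faithfully flat descent was established for $1$-tilting modules in \cite{HST} and for two-term silting complexes in \cite{Br}. The paper \cite{HST} also contains the Zariski locality of $n$-tilting modules.

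Complexes of arbitrary finite length were treated by Breaz, Hrbek and Modoi. Their main theorem \cite[Proposition 6.4 and Corollary 6.9]{BHM} says that a bounded complex $T$ of projective $R$-modules is silting whenever $T\otimes_RS$ is silting and the localizing subcategory $\Loc(S)$ is all of $\Der R$, and that bounded silting is therefore a Zariski local property. Their proof uses the finite type theorem for tilting modules and silting complexes (\cite{BS}, \cite{MV}), the classification of compactly generated t-structures \cite{Hr}, silting--cosilting duality, a passage to tilting modules over a quiver algebra, and the theorem of Raynaud and Gruson. They leave open whether the hypothesis on $\Loc(S)$ is needed. The recent extension to triangulated categories in \cite{BMM} obtains silting descent only for compact $T$.

Our proof uses none of these tools. From silting theory it needs the definition and two general facts about aisles, recalled in \S\ref{sub-aisles}. We prove in Theorem \ref{main} that, for a faithfully flat $R\to S$ and any $T\in\Der R$ with $T\otimes_RS$ silting, the object $T$ is silting as soon as \emph{either} $T\otimes_RS$ is bounded \emph{or} $\Loc(S)=\Der R$. In the first case $T$ is bounded too. Thus bounded silting complexes and $n$-tilting modules descend unconditionally, and all silting objects are Zariski local (Corollaries \ref{ad} and \ref{zariski}). As far as we know, these improvements are new.

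The idea is to contract all the maps $T\to Y[1]$ at once, for $Y$ in the silting class over $S$. They assemble into one map from $T$ to a directed union of powers of $Y[1]$. A null-homotopy of this map gives null-homotopies of the individual maps, and their value at a basis element of $T$ depends on finitely many values of the map (Lemma \ref{local-homotopy}). Such homotopies can be pulled back along a pure monomorphism, such as $X\to X\otimes_RS$, a finite piece at a time (Proposition \ref{pure}).

Both steps have module-theoretic ancestors. Lemma \ref{local-homotopy} is a variant of the reduced product argument of \v Saroch and \v S\v tov\'\i\v cek, \cite[Lemma 2.3]{SS} and \cite[Lemma 4.2]{Sa}. Proposition \ref{pure} combines Kaplansky's d\'evissage \cite{Ka} with a Mittag-Leffler approximation, following the pattern of \cite{RG} and \cite{BH}. Its closest counterparts are \cite[Proposition 2.7]{SS} and \cite[Theorem 6.1]{Sa}. The gain here is that one finiteness statement drives both the d\'evissage and the approximation, so no induction on cardinals is required.

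Section \ref{sec-prelim} collects standard material, Section \ref{sec-homotopy} contains the two steps just described, and Section \ref{sec-descent} applies them to descent. The cosilting results of \cite{BHM} are not revisited.

Modules are right modules, complexes are indexed cohomologically, and $\Der R$ is the unbounded derived category of the ring $R$. Subcategories are full and closed under isomorphisms. Restriction of scalars is omitted from the notation.

\section{Preliminaries}\label{sec-prelim}

\subsection{Purity}
The compact objects of $\Der R$ are, up to isomorphism, the bounded complexes of finitely generated projective modules. A morphism $\iota:X\to Y$ in $\Der R$ is a \emph{pure monomorphism} if $\Hom_{\Der R}(C,\iota)$ is injective for all compact $C$.

Let $R\to S$ be a flat morphism of commutative rings. For a bounded complex $C$ of finitely generated projectives we have $\Hom_R^\bullet(C,X)\otimes_RS\cong\Hom_R^\bullet(C,X\otimes_RS)$. Taking cohomology gives an $S$-linear isomorphism
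\begin{equation}\label{base-change}
\Hom_{\Der R}(C,X)\otimes_RS\cong\Hom_{\Der R}(C,X\otimes_RS).
\end{equation}
If $S$ is faithfully flat, then $M\to M\otimes_RS$ is injective for every module $M$. In that case \eqref{base-change} shows that $X\to X\otimes_RS$ is a pure monomorphism.

\subsection{Aisles and silting objects}\label{sub-aisles}
For $T\in\Der R$ and $I\subseteq\Z$ put
\[T^{\perp_I}=\{X\in\Der R\mid\Hom_{\Der R}(T,X[i])=0\text{ for all }i\in I\}.\]
We say that $T$ \emph{generates} if $T^{\perp_\Z}=0$. This holds if $\Loc(T)=\Der R$. The object $T$ is \emph{silting} if $(T^{\perp_{>0}},T^{\perp_{\leq0}})$ is a t-structure, and \emph{bounded} if it is isomorphic to a bounded complex of projectives. Here a t-structure is written as a pair (aisle, coaisle), with no nonzero morphisms from the first class to the second.

An aisle is closed under $[1]$, extensions and coproducts. Let $\Susp(T)$ be the smallest subcategory containing $T$ with these closure properties. We use the following facts, valid over any ring.
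\begin{enumerate}[(A1)]
\item For every $T\in\Der R$, the pair $(\Susp(T),T^{\perp_{\leq0}})$ is a t-structure, \cite[Proposition 3.2]{AJS}.
\item Every aisle in $\Der R$ is closed under direct limits formed in the category of complexes, \cite[Proposition 4.2]{SSV}.
\end{enumerate}
The reason for (A2) is that $\varinjlim Y_\alpha$ is quasi-isomorphic to the total complex of the bar construction, whose $p$-th column is $\bigoplus_{\alpha_0\leq\dots\leq\alpha_p}Y_{\alpha_0}$. The subcomplexes formed by the first $p$ columns are finite extensions of coproducts of non-negative shifts of the $Y_\alpha$. Their union is a cone of a map between coproducts of them, so it lies in the aisle.

\begin{lemma}\label{criterion}
Let $T\in\Der R$.
\begin{enumerate}[{\rm (1)}]
\item If a subcategory $\Y\supseteq\Susp(T)$ is closed under extensions and satisfies $\Y\cap T^{\perp_{\leq0}}=0$, then $\Y=\Susp(T)$.
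\item $T$ is silting if and only if $\Susp(T)\subseteq T^{\perp_{>0}}$ and $T$ generates.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $X\in\Y$, take a triangle $X'\to X\to Z\to X'[1]$ with $X'\in\Susp(T)$ and $Z\in T^{\perp_{\leq0}}$. As an extension of $X$ and $X'[1]$, the object $Z$ is in $\Y$. Hence $Z=0$.

(2) By (A1), $T$ is silting exactly when $T^{\perp_{>0}}=\Susp(T)$. This equality implies $T^{\perp_\Z}=\Susp(T)\cap T^{\perp_{\leq0}}=0$. For the converse apply (1) to $\Y=T^{\perp_{>0}}$.
\end{proof}

\begin{lemma}\label{tensor}
Let $R\to S$ be a morphism of commutative rings and let $\U$ be an aisle in $\Der S$. Then $Y\lotimes_RM\in\U$ for every $Y\in\U$ and every $R$-module $M$.
\end{lemma}

\begin{proof}
The class $\{M\in\Der R\mid Y\lotimes_RM\in\U\}$ contains $R$ and is closed under $[1]$, extensions and coproducts. So it contains $\Susp(R)$, which is the standard aisle of complexes without cohomology in positive degrees.
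\end{proof}

\subsection{Semi-free complexes}\label{sub-free}
Every object of $\Der R$ is isomorphic to a \emph{semi-free} complex $T$. This means that $T$ has a homogeneous basis $B=\bigsqcup_{p\geq0}B_p$ such that $d(B_p)$ lies in the span of $\bigcup_{q<p}B_q$; see \cite[\S6]{FHT}. For an object with bounded above cohomology, any bounded above free resolution will do. For semi-free $T$ we have $\Hom_{\Der R}(T,Y[i])=H^i\Hom^\bullet_R(T,Y)$. We write $\partial$ for the differential of $\Hom_R^\bullet(T,Y)$, and we call its elements of degree $i$ \emph{$i$-cochains}. A cochain may be prescribed freely on $B$.

Call $J\subseteq B$ \emph{closed} if it spans a subcomplex $T_J$ of $T$. Unions of closed sets are closed. By induction on $p$, each element of $B$ lies in a finite closed set. If $J\subseteq J'$ are closed and $J'\setminus J$ is finite, then $T_{J'}/T_J$ is a bounded complex of finitely generated free modules.

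\section{Null-homotopies and pure monomorphisms}\label{sec-homotopy}

The rings in this section need not be commutative.

\begin{setting}\label{set-1}
Let $R\to S$ be a ring morphism and let $T$ be a semi-free complex of $R$-modules with basis $B$. Let $\V$ be a class of complexes of $S$-modules, closed under products and direct limits, such that $\Hom_{\Der R}(T,Y[1])=0$ for all $Y\in\V$.
\end{setting}

\begin{lemma}\label{local-homotopy}
In Setting \ref{set-1}, fix $Y\in\V$. There are finite closed sets $F(b)\ni b$, for $b\in B$, with the following property. Every $1$-cocycle $f:T\to Y$ can be written as $f=\partial k$, where $k(b)=0$ for each $b$ such that $f$ vanishes on $F(b)$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of all $1$-cocycles $T\to Y$. View the product $Y^\Omega$ as the complex of functions on $\Omega$, with evaluation chain maps $\ev_f:Y^\Omega\to Y$. For a finite closed set $J$, let $E_J\subseteq Y^\Omega$ consist of the functions whose value at $f$ depends only on $f|_{T_J}$. This is a subcomplex of $S$-modules, and it is a product of copies of $Y$ indexed by the set of restrictions $f|_{T_J}$. Hence the directed union $E=\bigcup_JE_J$ belongs to $\V$.

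Define a $1$-cochain $e:T\to Y^\Omega$ by $e(t)(f)=f(t)$. It is a cocycle, since $\ev_f\circ e=f$ for all $f\in\Omega$. It maps $T_J$ into $E_J$, so it takes values in $E$. Therefore $e=\partial s$ for a $0$-cochain $s:T\to E$. For each $b$ choose a finite closed set $F(b)\ni b$ with $s(b)\in E_{F(b)}$.

Given $f\in\Omega$, put $k=(\ev_f-\ev_0)\circ s$. Then $\partial k=f-0=f$. If $f$ vanishes on $F(b)$, then the function $s(b)$ has the same value at $f$ and at $0$, so $k(b)=0$.
\end{proof}

\begin{prop}\label{pure}
In Setting \ref{set-1}, let $\iota:X\to Y$ be a pure monomorphism in $\Der R$ with $Y\in\V$. Then $\Hom_{\Der R}(T,X[1])=0$.
\end{prop}

\begin{proof}
After replacing $X$ by a semi-free resolution, $\iota$ is a chain map. Take the sets $F(b)$ from Lemma \ref{local-homotopy}. For $J\subseteq B$ put $F(J)=\bigcup_{b\in J}F(b)$, a closed set containing $J$. We first show:
\begin{enumerate}
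\item[$(*)$] \emph{Let $J\subseteq J'$ be closed with $J'\setminus J$ finite, and let $f:T\to X$ be a $1$-cocycle vanishing on $F(J)$. Then there is a $0$-cochain $h:T\to X$ vanishing on $J$ such that $f-\partial h$ vanishes on $J'$.}
\end{enumerate}
Indeed, the lemma gives $\iota f=\partial k$ with $k$ vanishing on $J$. So the cocycle $\bar f:T_{J'}/T_J\to X$ induced by $f$ becomes a coboundary in $Y$. Since $T_{J'}/T_J$ is a bounded complex of finitely generated free modules, purity gives $\bar f=\partial\bar h$. Let $h$ be equal to $\bar h$ on $J'\setminus J$ and to $0$ on the rest of $B$. This proves $(*)$.

Now let $f:T\to X$ be any $1$-cocycle. Consider the pairs $(J,g)$ in which $F(J)=J$ and $g:T_J\to X$ is a $0$-cochain with $\partial g=f|_{T_J}$, ordered by extension. The pair $(\varnothing,0)$ is one of them, and Zorn's lemma provides a maximal pair $(J,g)$. It suffices to prove that $J=B$. Suppose that $b\in B\setminus J$, and put
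\[J_0=J,\qquad J_1=J\cup F(b),\qquad J_{n+1}=F(J_n)\quad(n\geq1).\]
These closed sets increase, each $J_n\setminus J$ is finite, and their union $J_\infty$ satisfies $F(J_\infty)=J_\infty$.

Extend $g$ by zero on $B\setminus J$. The cocycle $f_0=f-\partial g$ vanishes on $F(J_0)=J$. Given a cocycle $f_n$ vanishing on $F(J_n)$, apply $(*)$ to $J_n\subseteq F(J_{n+1})$. We get $h_n$ vanishing on $J_n$ such that $f_{n+1}=f_n-\partial h_n$ vanishes on $F(J_{n+1})$.

On $T_{J_m}$ all $h_n$ with $n\geq m$ are zero. Hence $g'=g+\sum_{n\geq0}h_n$ is a well-defined cochain on $T_{J_\infty}$, and it extends $g|_{T_J}$. On each $T_{J_m}$ we have $f-\partial g'=f_m=0$. The pair $(J_\infty,g')$ contradicts maximality.
\end{proof}

\section{The descent property for silting complexes}\label{sec-descent}

\subsection{Pulling back the silting class}

\begin{setting}\label{set-2}
Let $R\to S$ be a faithfully flat morphism of commutative rings, and write $X_S=X\otimes_RS$. Let $T\in\Der R$ be such that $T_S$ is silting in $\Der S$. Put
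\[\V=(T_S)^{\perp_{>0}}\subseteq\Der S,\qquad\Y=\{X\in\Der R\mid X_S\in\V\}.\]
By adjunction, $Y\in\Der S$ lies in $\V$ if and only if its restriction lies in $T^{\perp_{>0}}$.
\end{setting}

\begin{prop}\label{inclusions}
In Setting \ref{set-2} the following hold.
\begin{enumerate}[{\rm (1)}]
\item If $X\to Y$ is a pure monomorphism in $\Der R$ and $Y\in\V$, then $X\in T^{\perp_{>0}}$.
\item $\Susp(T)\subseteq\Y\subseteq T^{\perp_{>0}}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The class $\V$ is closed under products and $[1]$ by its definition, and under direct limits by (A2). Take $T$ semi-free and apply Proposition \ref{pure} to $X[i]\to Y[i]$ for all $i\geq0$.

(2) Since $\V$ is an aisle containing $T_S$, the class $\Y$ contains $T$ and is closed under $[1]$, extensions and coproducts. This gives the first inclusion. The second is (1) applied to $X\to X_S$.
\end{proof}

The next proposition serves only to remove the hypothesis on $\Loc(S)$.

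\begin{prop}\label{equality}
In Setting \ref{set-2} we have $\Y=\Susp(T)$.
\end{prop}

\begin{proof}
By Lemma \ref{criterion}(1) it is enough to show that every $Z\in\Y\cap T^{\perp_{\leq0}}$ is zero. We will prove that $Z[-1]\in\Y$. As $Z[-1]$ is again in $T^{\perp_{\leq0}}$, induction then gives $Z_S[-m]\in\V$ for all $m\geq0$. So $Z_S\in(T_S)^{\perp_\Z}=0$, and $Z=0$ by faithful flatness.

We first claim that every composite $C\to T\to Z_S$ in $\Der R$ with $C$ compact is zero. An exact sequence of $R$-modules $0\to K\to R^{(I)}\to S\to0$ yields a triangle
\[Z\lotimes_RK\to Z^{(I)}\to Z_S\to(Z\lotimes_RK)[1].\]
By Lemma \ref{tensor} and Proposition \ref{inclusions}(2), $Z\lotimes_RK\in\Y\subseteq T^{\perp_{>0}}$. Hence every map $T\to Z_S$ lifts to $Z^{(I)}$. The resulting map $C\to T\to Z^{(I)}$ is determined by its components $C\to Z$, because $C$ is compact. These components vanish, because $\Hom_{\Der R}(T,Z)=0$. The claim follows.

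Put $H=\Hom_{\Der S}(T_S,Z_S)$ and complete the canonical map $\varphi:T_S^{(H)}\to Z_S$ to a triangle in $\Der S$:
\[Z_S[-1]\xrightarrow{\ \iota\ }Y\longrightarrow T_S^{(H)}\xrightarrow{\ \varphi\ }Z_S.\]
Both $T_S^{(H)}$ and $Z_S$ lie in $\V$, and $\Hom_{\Der S}(T_S,\varphi)$ is surjective. The long exact sequence therefore gives $Y\in\V$.

Let $C\in\Der R$ be compact. By \eqref{base-change}, the $S$-module $\Hom_{\Der R}(C,T_S^{(H)})$ is generated by the composites $C\to T\to T_S\to T_S^{(H)}$, where the last arrow is a coproduct inclusion. By the claim, the $S$-linear map $\Hom_{\Der R}(C,\varphi)$ kills these generators, so it is zero. Thus $\iota$ is a pure monomorphism in $\Der R$. Proposition \ref{inclusions}(1) gives $Z_S[-1]\in T^{\perp_{>0}}$, which means that $Z[-1]\in\Y$.
\end{proof}

\begin{thm}\label{main}
Let $R\to S$ be a faithfully flat morphism of commutative rings, and let $T\in\Der R$ be such that $T\otimes_RS$ is silting in $\Der S$.
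\begin{enumerate}[{\rm (I)}]
\item If $S$ generates $\Der R$, in particular if $\Loc(S)=\Der R$, then $T$ is silting.
\item If $T\otimes_RS$ is isomorphic to a complex of projective $S$-modules concentrated in degrees $-n,\dots,0$, then $T$ is silting and is isomorphic to a complex of projective $R$-modules concentrated in the same degrees.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{criterion}(2) and Proposition \ref{inclusions}(2), $T$ is silting provided that it generates. Let $X\in T^{\perp_\Z}$. Then $\RHom_R(W,X)=0$ for all $W\in\Susp(T)$.

(I) Lemma \ref{tensor}, applied to the identity of $R$, gives $T_S\in\Susp(T)$. Hence
\[\RHom_S(T_S,\RHom_R(S,X))\cong\RHom_R(T_S,X)=0.\]
Since $T_S$ generates $\Der S$, we get $\RHom_R(S,X)=0$. Since $S$ generates $\Der R$, we get $X=0$.

(II) For degree reasons, $M[n]\in\Y$ for every $R$-module $M$. In particular $R[n]\in\Susp(T)$ by Proposition \ref{equality}, and so $X=0$.

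By faithful flatness, the cohomology of $T$ is concentrated in degrees $-n,\dots,0$. Choose a projective resolution $P$ of $T$ in degrees $\leq0$ and put $N=\Coker(P^{-n-1}\to P^{-n})$. The terms of $P$ in degrees $\leq-n$ form a projective resolution of $N$. Since $M[n]\in\Y\subseteq T^{\perp_{>0}}$, we obtain
\[\Ext^1_R(N,M)\cong\Hom_{\Der R}(T,M[n+1])=0\]
for every module $M$. So $N$ is projective, and $T$ is isomorphic to the complex $N\to P^{-n+1}\to\dots\to P^0$.
\end{proof}

\subsection{Ascent and Zariski locality}
The ascent is known, \cite[Theorem 4.2]{BHM}. We include the short argument for completeness.

\begin{lemma}\label{ascent}
Let $R\to S$ be a morphism of commutative rings. If $T\in\Der R$ is (bounded) silting, then $U=T\lotimes_RS$ is (bounded) silting in $\Der S$.
\end{lemma}

\begin{proof}
By adjunction, $U^{\perp_I}$ is the preimage of $T^{\perp_I}$ under restriction of scalars. Hence $U$ generates, and $U^{\perp_{>0}}$ is closed under $[1]$, extensions and coproducts. This class contains $U$, since $T\lotimes_RS\in T^{\perp_{>0}}$ by Lemma \ref{tensor}. Now apply Lemma \ref{criterion}(2). Boundedness is clearly preserved.
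\end{proof}

\begin{cor}\label{ad}
Let $R\to S$ be a faithfully flat morphism of commutative rings.
\begin{enumerate}[{\rm (1)}]
\item An object $T\in\Der R$ is bounded silting if and only if $T\otimes_RS$ is.
\item An $R$-module $T$ is $n$-tilting if and only if the $S$-module $T\otimes_RS$ is.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Lemma \ref{ascent} and, after a shift, Theorem \ref{main}(II). The same two results give (2), because the $n$-tilting modules are exactly the modules of projective dimension at most $n$ that are silting in the derived category; see \cite[Corollary 3.7]{Wei} and \cite[\S4]{AMV}.
\end{proof}

\begin{cor}\label{zariski}
The properties ``silting'' and ``bounded silting'' are Zariski local. Explicitly, let $\mathcal M$ be a complex of quasi-coherent sheaves on a scheme with an affine open cover $(U_i)$. If each $\mathcal M(U_i)$ is (bounded) silting over $\mathcal O(U_i)$, then $\mathcal M(V)$ is (bounded) silting over $\mathcal O(V)$ for every affine open $V$.
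\end{cor}

\begin{proof}
Put $R=\mathcal O(V)$ and $T=\mathcal M(V)$. Cover $V$ by finitely many principal opens $D(f_j)$, each of which is also a principal open of some $U_i$. By Lemma \ref{ascent}, each $T\otimes_RR[f_j^{-1}]$ is (bounded) silting. The $R$-algebra $S=\prod_jR[f_j^{-1}]$ is faithfully flat and $\Der S=\prod_j\Der{R[f_j^{-1}]}$, so $T\otimes_RS$ is (bounded) silting.

The alternating \v Cech complex of this cover is a finite coresolution of $R$ by $S$-modules, and every $S$-module lies in $\Loc(S)$. Hence $\Loc(S)=\Der R$ (cf.\ \cite[Lemma 4.1]{HST}), and Theorem \ref{main} applies.
\end{proof}

\begin{rem}
The descent of projectivity \cite{RG} is a special case of Theorem \ref{main}(II). If $M\otimes_RS$ is projective, take $T=M\oplus R$ and $n=0$.
\end{rem}

\begin{rem}
One case is not settled here, namely when $T\otimes_RS$ is unbounded and $S$ does not generate $\Der R$. Propositions \ref{inclusions} and \ref{equality} remain valid in this situation, but we do not know whether $T$ has to generate.
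\end{rem}

\end{document}
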